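\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hT}{\widehat T}

\title{Geodesics of the Brownian sphere do not cross at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
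\maketitle

\begin{abstract}
We prove that, almost surely, any two geodesics of the Brownian sphere with a common interior point share a segment of positive length. This holds simultaneously for all geodesics, including those with exceptional endpoints, and answers a question recorded by Mourichoux. We deduce that at most two germs of geodesics pass through any point, and that two such germs agree on one side of the point. The proof cuts the sphere along a geodesic into two locally independent halves, slides one half along the other, and differentiates the length of a crossing geodesic.
\end{abstract}

\tableofcontents

\section{Introduction}

Geodesics in random planar geometry tend to merge, and much of what is known about the scaling limits of random maps rests on this fact. In this paper we show that in the Brownian sphere, merging is the only way for two geodesics to meet away from their endpoints.

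The Brownian sphere $(\cS,D)$ is a random compact geodesic space homeomorphic to the two-dimensional sphere \cite{LG07,LGP}. It is the scaling limit of uniform quadrangulations \cite{LG13,Mie}. A geodesic is an isometric map $\eta:[0,T]\to\cS$, which we often identify with its range. Its interior points are the points $\eta(t)$ with $0<t<T$.

Le Gall \cite{LG10} described all the geodesics towards a typical point and proved that they coalesce. Angel, Kolesnik and Miermont \cite{AKM} studied the stability of geodesics and the networks that they form. Miller and Qian \cite{MQ} then obtained results that hold for all geodesics at once. In particular, the interior points of a geodesic that belong to a second geodesic form a connected set. This set is therefore empty, a single point, or a segment.

Counting the geodesics that leave a point does not exclude the second possibility. Two geodesics that meet at one interior point produce four disjoint arms, and points with four arms do exist: they form a set of dimension $1$ \cite{MQ,LG22}. Blanc, Curien and Kahn \cite{BCK} call a point a $k$-hub if it has $k$ disjoint arms, any two of which form a geodesic. They showed that the Poisson roads metric has $4$-hubs, so geodesics of that model do cross at single points. Mourichoux \cite{MouHubs} proved that the Brownian sphere has no $3$-hubs. He pointed out that it remained unknown whether two of its geodesics can intersect at a single point interior to both. Our main result answers this question.

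\begin{theorem}\label{thm:main}
Almost surely, whenever a point $z\in\cS$ is interior to two geodesics, these geodesics have in common a segment of positive length containing $z$.
\end{theorem}

The point has to be interior to both geodesics, since one can always stop a geodesic when it first hits another one.

Theorem \ref{thm:main} is the missing step in the description of all the geodesics through a point. A \emph{germ through $z$} is a class of unoriented geodesics having $z$ as an interior point, two of them being identified if they agree near $z$.

\begin{theorem}\label{thm:germs}
Almost surely, there are at most two germs through each point $z\in\cS$. When there are two, they agree on one side of $z$ and are disjoint on the other side.
\end{theorem}

Thus the interiors of geodesics are arranged like a railway network with two-way switches and no crossings. We also obtain a statement about discrete maps. Let $Q_n$ be a uniform rooted planar quadrangulation with $n$ faces.

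\begin{corollary}\label{cor:discrete}
For every $\varepsilon>0$ there is $\delta>0$ such that, for every $\theta>0$ and all large $n$, the following holds with probability at least $1-\varepsilon$. Whenever two geodesics of $Q_n$ have a common vertex at distance at least $\varepsilon n^{1/4}$ from their endpoints, the first one has a subpath of length at least $\delta n^{1/4}$ that stays within distance $\theta n^{1/4}$ of the second one.
\end{corollary}

Our starting point is the method used by Mourichoux \cite{MouLocal} to study quadrangulations rooted on a geodesic, which builds on \cite{Die,MouPlane}. The two sides of the geodesic are coupled exactly with two independent infinite labeled trees, and a localization lemma turns this coupling of trees into an equality of distances. We use this independence to deform the space, by sliding one side along the geodesic by an amount $s$. This does not change the law of the two sides.

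The distance between two points on opposite sides is a Lipschitz function of $s$, so it is differentiable at almost every $s$. We show that for such an $s$, a geodesic can cross at a single point only if this point is exceptional for each side separately. We then prove that the exceptional points of each side form a set of dimension zero. For almost every $s$, the two exceptional sets miss each other.

The deformation is an analogue of the Fenchel--Nielsen twist of a hyperbolic surface, for which the derivative of length is the cosine of the crossing angle \cite{Wol}. The use of independent bands along a geodesic comes from \cite{MQ}, and we rely on the confluence results of that paper. Liouville quantum gravity is used only once, to exclude ties in Lemma \ref{lem:ties}.

Section \ref{sec:prelim} collects the definitions and the known results that we need. We construct the couplings in Section \ref{sec:coupling} and transfer them to distances in Section \ref{sec:loc}. The dimension bound occupies Section \ref{sec:thin}, and the results above are proved in Section \ref{sec:main}. Two lemmas are proved in the appendices.

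\section{Preliminaries}\label{sec:prelim}

\subsection{Snake trajectories and chains}

A snake trajectory is a continuous family $(W_s)$ of finite real paths started at $0$, indexed by $s\in[0,\sigma]$ or by $s\in\R_+$. If $\zeta_s$ is the lifetime of $W_s$, the paths $W_s$ and $W_{s'}$ agree up to time $\min_{[s,s']}\zeta$. Here and below, $[s,s']$ is the interval with endpoints $s$ and $s'$, in either order. The \emph{label} of $s$ is $Z_s=W_s(\zeta_s)$. We write $s\approx s'$ if $\zeta_s=\zeta_{s'}=\min_{[s,s']}\zeta$, in which case $W_s=W_{s'}$. We also set
\[T_t=\inf\{s:Z_s=-t\},\qquad t\ge0.\]

A \emph{chain} is a finite sequence of times, each joined to the next by a step. There are three kinds of steps from $s$ to $s'$:
\begin{itemize}
\item a \emph{tree step}, allowed if $s\approx s'$, with cost $0$;
\item an \emph{interval step}, with cost $Z_s+Z_{s'}-2\min_{[s,s']}Z$;
\item when $\sigma$ is finite, an \emph{outer step}, with cost $Z_s+Z_{s'}-2\min_{[0,s\wedge s']\cup[s\vee s',\sigma]}Z$.
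\end{itemize}
A chain is \emph{inner} if it has no outer step. Let $D(s,s')$ be the infimum of the total costs of the chains from $s$ to $s'$, and let $d(s,s')$ be the same infimum over inner chains. Both are continuous pseudo-metrics.

The \emph{levels} of a chain are the labels of its times and the minima that appear in the costs of its steps. We will constantly use that
\begin{equation}\label{eq:levels}
\text{a chain of cost $c$ started from $s$ has all its levels in }[Z_s-c,Z_s+c].
\end{equation}
In particular, $d(T_t,T_{t'})=|t-t'|$. An interval step can be split into interval steps of arbitrarily small cost without changing the total cost: move from each end towards the minimum through first passage times of $Z$.

For $a>0$, consider the connected components of the set of times $s$ such that $W_s$ hits $-a$ strictly before $\zeta_s$. Every time with label smaller than $-a$ belongs to one of them. On each component, the parts of the paths after they hit $-a$, shifted by $a$, form a snake trajectory. We call these the \emph{excursions below $-a$}. Removing the components and closing the gaps gives the \emph{truncation at $-a$}.

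\begin{lemma}\label{lem:chains}
Let $a>0$ and $0<t<b$.
\begin{enumerate}[label=(\roman*)]
\item The inner chains whose levels are smaller than $-a$ correspond, with the same costs, to the inner chains with negative levels in the concatenation of the excursions below $-a$.
\item The inner chains started from $T_t$ whose levels are larger than $-b$ are the same, with the same costs, in $W$ and in its truncation at $-b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The minimum of $Z$ between two times with labels smaller than $-a$ is attained inside an excursion. In both trajectories, a tree step between two such times takes place inside a single excursion.

(ii) The removed intervals have label $-b$ at both ends, so an interval step that starts outside them and has minimum larger than $-b$ does not meet them. A tree step preserves the path $W_s$, so it cannot enter them. Removing them does not change the minimum of $\zeta$ between two remaining times.
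\end{proof}

\subsection{The Brownian sphere}

Let $\N_0$ be the excursion measure of the Brownian snake. Under $\N_0$, the Brownian sphere is $\cS=[0,\sigma]/\{D=0\}$. We denote the projection by $\Pi$ and the image of Lebesgue measure by $\mu$. Theorems \ref{thm:main} and \ref{thm:germs} are invariant under scaling, so it is equivalent to prove them under $\N_0$ or for the sphere of unit volume.

The minimum of $Z$ is attained at a unique time $s_*$. Set $L=-Z_{s_*}$, $x_0=\Pi(0)$, $x_*=\Pi(s_*)$ and $\hT_t=\sup\{s:Z_s=-t\}$. We use the following results, the first two of which hold $\N_0$-almost everywhere.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} \cite{LG07,LGP}. The space $\cS$ is a geodesic space homeomorphic to the sphere. View $[0,\sigma]$ as a circle. Two distinct times have the same projection if and only if they are joined by a single step of cost $0$. A time that is $\approx$-equivalent to another time is not joined to any other time by an interval or outer step of cost $0$. The local minima of $Z$ have distinct values.
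\item\label{S2} \cite{LG10}. We have $D(x_*,\Pi(s))=Z_s+L$. Every geodesic to $x_*$ is obtained by starting from some time $s$ and projecting the successive first passage times of $Z$ at lower levels, in cyclic order. The unique geodesic from $x_0$ to $x_*$ is
\[\Gamma(t)=\Pi(T_t)=\Pi(\hT_t),\qquad 0\le t\le L.\]
\item\label{S3} \cite{LG10,LG22}. The distribution of $(\cS,D,\mu,x_0,x_*)$ is unchanged if $x_0$ and $x_*$ are replaced by two independent points with law $\mu/\sigma$.
\end{enumerate}
We fix a sequence $(q_i)$ of independent points with law $\mu/\sigma$. It is dense in $\cS$.

Let $H$ be the Brownian snake indexed by $\R_+$, whose lifetime is a reflected Brownian motion. It is the concatenation of a Poisson process of trajectories with intensity $\mathrm d\ell\otimes\N_0$ on $\R_+$. We call $H$ a \emph{forest} and these trajectories its \emph{trees}.

\begin{enumerate}[label=(S\arabic*),start=4]
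\item\label{S4} Special Markov property \cite[Appendix]{LG18}. Under $\N_0(\,\cdot\mid L>a)$, conditionally on the truncation at $-a$, the excursions below $-a$, indexed by the exit local time, form a Poisson process with intensity $\mathrm d\ell\otimes\N_0$ on $[0,\cZ_a]$. Here $\cZ_a$ is the total exit local time, which is a function of the truncation. The same holds for $H$, with $\cZ_a=\infty$.
\end{enumerate}
We also use the scaling property of $\N_0$ and its invariance under time reversal. All $\sigma$-fields are completed, so that projections of Borel sets are measurable.

\subsection{Geodesics in the Brownian sphere}

The next statement gathers Theorems 1.3 and 1.7 of \cite{MQ}.

\begin{theorem}[Miller and Qian]\label{thm:MQ}
The following holds $\N_0$-almost everywhere, for every geodesic $\eta:[0,T]\to\cS$.
\begin{enumerate}[label=(\roman*)]
\item For every geodesic $\eta'$, the set $\{t\in(0,T):\eta(t)\in\eta'\}$ is connected.
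\item For all $0<s<t<T$ and $\varepsilon>0$, there is $\delta>0$ such that every geodesic $\xi:[0,S]\to\cS$ from $B(\eta(s),\delta)$ to $B(\eta(t),\delta)$ satisfies
\[\xi([\varepsilon,S-\varepsilon])\subset\eta\qquad\text{and}\qquad\eta([s+\varepsilon,t-\varepsilon])\subset\xi.\]
\end{enumerate}
\end{theorem}

We extend each geodesic by keeping it constant after its final time. The set of all geodesics is then compact for uniform convergence. Part (ii) implies that
\begin{equation}\label{eq:SC}
\text{if $\eta_n\to\eta$, each compact part of the interior of $\eta$ lies in $\eta_n$ for $n$ large.}
\end{equation}
In particular, every geodesic of length $1$ has a neighborhood whose elements all contain its midpoint. By compactness,
\begin{equation}\label{eq:finite}
\text{there is a finite set $\cW\subset\cS$ that meets every geodesic of length at least $1$.}
\end{equation}

\subsection{Landing points}

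Let $f$ be a $1$-Lipschitz function on an interval. We say that $t$ is a \emph{landing point} of $f$ if
\[f(t')>f(t)-|t'-t|\qquad\text{for every }t'\neq t.\]
This is a local property, since equality at $t'$ forces equality between $t$ and $t'$. When $f=D(w,\Gamma(\cdot))$, it means that the geodesics from $w$ to $\Gamma(t)$ meet $\Gamma$ only at their endpoint.

We say that $f$ is \emph{supported} at an interior point $t$ if, for some $\rho\in[-1,1]$, we have $f(t+h)\ge f(t)+\rho h+o(|h|)$ as $h\to0$. We will work with the quantitative version
\begin{equation}\label{eq:support}
f(t')\ge f(t)+\rho(t'-t)-\delta|t'-t|.
\end{equation}
Suppose that $g$ is another $1$-Lipschitz function and that $g-f$ is minimal at $t$. If $t$ is a landing point of $f$, then it is a landing point of $g$, and if $f$ satisfies \eqref{eq:support}, then so does $g$. In particular, for distance functions, \emph{both properties are preserved when the source is moved along a geodesic towards the point of parameter $t$}.

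\section{Coupling trees}\label{sec:coupling}

\subsection{The forest and its bands}

Equipped with $d$, the forest $H$ describes one side of the geodesic $t\mapsto T_t$. The \emph{profile} of a time $y\ge0$ is the $1$-Lipschitz function
\[f_y(t)=d(y,T_t),\qquad t\ge0.\]
Let $\theta_aH$ be the concatenation of the excursions of $H$ below $-a$. The natural injection $\varphi_a$ from the times of these excursions in $\theta_aH$ to the times of $H$ preserves Lebesgue measure. For $0<a<b$, the \emph{band} $H_{[a,b]}$ is the truncation of $\theta_aH$ at $-(b-a)$.

If $J$ is an interval of length $r$, let $cJ$ be the closed interval of length $cr$ with the same center. We call $J$ a \emph{window} if $13J\subset(0,\infty)$, and we then set
\[Y(J)=\Big\{y:\min_{3J}f_y\le r\Big\},\qquad \cF(J)=\Big\{f_y|_{3J}:\min_{3J}f_y=r\Big\}.\]

\begin{proposition}\label{prop:bands}
\begin{enumerate}[label=(\roman*)]
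\item For every $a>0$, the forest $\theta_aH$ has the law of $H$. Bands indexed by disjoint intervals are independent.
\item If the profile $g$ of a time $y$ of $\theta_aH$ satisfies $g(t)<t$, then $g(t)=f_{\varphi_a(y)}(a+t)$.
\item For every window $J$, the set $\cF(J)$ and the event that $Y(J)$ is bounded are determined by any band whose interval contains $13J$. Up to translation and scaling, their law does not depend on $J$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \ref{S4}, $\theta_bH$ has the law of $H$ and is independent of the truncation at $-b$. The truncation determines the bands indexed by subintervals of $(0,b]$, and $\theta_bH$ determines those indexed by subintervals of $[b,\infty)$. This gives (i).

Part (ii) follows from \eqref{eq:levels} and Lemma \ref{lem:chains} (i).

For (iii), note that $f_y\le4r$ on $3J$ when $y\in Y(J)$. Thus only chains of cost smaller than $5r$ started from some $T_t$ with $t\in3J$ are involved. Their levels lie in the interior of $-13J$, so Lemma \ref{lem:chains} applies. The last assertion follows from (i) and scaling.
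\end{proof}

\subsection{Coupling the sphere with two forests}

Fix $a,\ell>0$ and work under the probability measure $\N_0(\,\cdot\mid\cZ_a>\ell)$. We split the excursions below $-a$ into two groups.
\begin{itemize}
\item Let $H^-_{a,\ell}$ be the concatenation of the excursions with index in $[0,\ell]$, followed by an independent forest.
\item Let $H^+_{a,\ell}$ be the time reversal of the concatenation of the excursions with index in $(\ell,\cZ_a]$, followed by another independent forest.
\end{itemize}
We identify the times of these excursions with the corresponding times of $H^\pm_{a,\ell}$.

\begin{proposition}\label{prop:coupling}
The forests $H^-_{a,\ell}$ and $H^+_{a,\ell}$ are independent and have the law of $H$.
\end{proposition}
\begin{proof}
Condition on the truncation at $-a$. By \ref{S4} and time reversal, the two groups are independent Poisson processes on intervals of lengths $\ell$ and $\cZ_a-\ell$. Each is then completed independently into a Poisson process on $\R_+$.
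\end{proof}

\section{Localization lemma}\label{sec:loc}

We now compare distances in the sphere with distances in forests. This section plays the role of \cite[Section 4]{MouLocal}, with the difference that we need to treat all the points of $\Gamma$ simultaneously. Statements about the sphere hold $\N_0$-almost everywhere.

\subsection{The two sides of the geodesic}

Let $\Sigma=\{s:\zeta_s=\min_{[s,s_*]}\zeta\}$ be the closed set of times that visit the ancestral line of $s_*$. A tree step from one side of $s_*$ to the other has both ends in $\Sigma$.

Fix $t\in(0,L)$. The times $T_t$ and $\hT_t$ are joined by an outer step of cost $0$. By \ref{S1},
\begin{equation}\label{eq:class}
\Pi^{-1}(\Gamma(t))=\big\{s: Z_s=-t,\text{ and }Z\ge-t\text{ on }[0,s]\text{ or on }[s,\sigma]\big\},
\end{equation}
and none of these times is $\approx$-equivalent to another time. In particular, none of them is in $\Sigma$. For $\varepsilon\in(0,L-t)$, set
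\[V^-=[0,T_{t+\varepsilon}],\qquad V^+=[\hT_{t+\varepsilon},\sigma],\qquad r_0=D\Big(\Gamma(t),\Pi\big(\Sigma\cup[T_{t+\varepsilon},\hT_{t+\varepsilon}]\big)\Big).\]
By \eqref{eq:class} and compactness, $0<r_0\le\varepsilon\wedge t$.

\begin{lemma}\label{lem:loc}
Let $0<r\le r_0$ and $|t'-t|<r/2$. Let $B$ be the open ball of radius $r$ around $\Gamma(t)$.
\begin{enumerate}[label=(\roman*)]
\item We have $\Pi^{-1}(B)\subset V^-\cup V^+$ and $B\cap\Pi(V^-)\cap\Pi(V^+)\subset\Gamma$. Both sets $\Pi(V^\pm)\setminus\Gamma$ accumulate at $\Gamma(t)$.
\item Every inner chain of cost smaller than $r/2$ started from $T_{t'}$ stays in $V^-$.
\item If $y\in V^-$ and $D(y,T_{t'})<r/2$, then $D(y,T_{t'})=d(y,T_{t'})$.
\end{enumerate}
Statements (ii) and (iii) also hold with $V^+$ and $\hT_{t'}$.
\end{lemma}
\begin{proof}
The first inclusion follows from the definition of $r_0$.

Consider a step between two times of $\Pi^{-1}(B)$ whose levels are larger than $-t-\varepsilon$. A tree step cannot join $V^-$ to $V^+$, because $\Pi^{-1}(B)$ avoids $\Sigma$. The minimum in the cost of any other step is taken over a set that avoids $s_*$. Hence tree steps and interval steps stay on one side, and outer steps change sides. Moreover, an outer step from $s'\in V^+$ to $s\in V^-$ with minimum $-u$ has the same cost as the chain
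\begin{equation}\label{eq:outer}
s'\longrightarrow\hT_u\longrightarrow T_u\longrightarrow s,
\end{equation}
made of an interval step, an outer step of cost $0$ and an interval step.

Applied to steps of cost $0$, this gives the second inclusion in (i), by \ref{S1}. The times that are $\approx$-equivalent to another time are dense and do not project to the interior of $\Gamma$. Taking such times near $T_t$ and $\hT_t$ completes the proof of (i).

A chain of cost smaller than $r/2$ started from $T_{t'}$ stays in $\Pi^{-1}(B)$, and its levels are larger than $-t-\varepsilon$ by \eqref{eq:levels}. This gives (ii). If such a chain ends in $V^-$ and is not inner, decompose its last outer step as in \eqref{eq:outer}. The part from $T_{t'}$ to $T_u$ costs at least $|t'-u|$, so we may replace it by one interval step. This gives (iii).
\end{proof}

\subsection{Comparison of distances}

The first comparison goes from the sphere to the forests of Proposition \ref{prop:coupling}. We write $f^\pm_y$ for the profiles in $H^\pm_{a,\ell}$.

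\begin{proposition}\label{prop:toforest}
For every $t\in(0,L)$, there are rational numbers $a\in(0,t)$ and $\ell\in(0,\cZ_a)$, and real numbers $\varepsilon\in(0,L-t)$ and $0<r<r_0\wedge(t-a)$, with the following property. If $|t'-t|<r/2$, $y\in V^\pm$ and $D(\Pi(y),\Gamma(t'))<r/2$, then $y$ is a time of $H^\pm_{a,\ell}$ and
\[D(\Pi(y),\Gamma(t'))=f^\pm_y(t'-a).\]
\end{proposition}
\begin{proof}
Let $s^-=\inf\{s:Z_s<-t\}$ and $s^+=\sup\{s:Z_s<-t\}$, and let $c$ minimize $\zeta$ on $[s^-,s^+]$. Each value of the path $W_c$ is the label of a time in $\Sigma\cap[0,s^-]$. Such a label is at least $-t$. It is not equal to $-t$, because the set \eqref{eq:class} avoids $\Sigma$. We can therefore choose a rational $a\in(0,t)$ with $\min W_c>-a$.

The time $c$ belongs to no excursion below $-a$, so $s^-$ and $s^+$ belong to different excursions. Choose a rational $\ell$ strictly between their indices. Then choose $\varepsilon$ so small that $T_{t+\varepsilon}$ is in the same excursion as $s^-$, and $\hT_{t+\varepsilon}$ in the same excursion as $s^+$. Take any positive $r<r_0\wedge(t-a)$.

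By symmetry, we only treat $V^-$. An inner chain of the sphere with cost smaller than $r/2$, started from $T_{t'}$, stays in $V^-$ and has levels smaller than $-a$. By Lemma \ref{lem:chains} (i), it is a chain of $H^-_{a,\ell}$.

Conversely, consider a chain of $H^-_{a,\ell}$ with cost smaller than $r/2$ started from the same time. Suppose that its first steps are steps of the sphere. By Lemma \ref{lem:loc} (ii), they end in $V^-$. The next step is a tree step inside one excursion, or an interval step that does not pass $T_{t+\varepsilon}$. In both cases it is again a step of the sphere. By induction, the two families of chains coincide, and we conclude with Lemma \ref{lem:loc} (iii).
\end{proof}

The second comparison goes from the forest to a sphere. Let $J_k=[k+6,k+7]$, so that $13J_k=[k,k+13]$. Let $\omega_k$ be the first tree of $H$ that reaches the label $-k$. It has law $\N_0(\,\cdot\mid L>k)$, and so it encodes a Brownian sphere.

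\begin{proposition}\label{prop:tosphere}
With probability tending to $1$ as $k\to\infty$, the sphere encoded by $\omega_k$ satisfies $L>k+13$, the set $Y(J_k)$ consists of times of $\omega_k$, and
\[f_y(t)=D(\Pi(y),\Gamma(t))\qquad\text{for all }y\in Y(J_k)\text{ and }t\in3J_k.\]
In particular, $Y(J)$ is almost surely compact for every window $J$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:loc} to $\omega_k$ at the point $\Gamma(k)$, with $\varepsilon=(L-k)/2$. By scaling, the law of $r_0/k$ does not depend on $k$. Hence $r_0>20$ with probability tending to $1$, and we work on this event.

A chain of $H$ with cost smaller than $5$, started from $T_t$ with $t\in3J_k$, has levels in $(-k-13,-k)$. It does not visit the trees before $\omega_k$. By the induction used in the previous proof, it is an inner chain of $\omega_k$ that stays in $V^-$. Since $f_y\le4$ on $3J_k$ for $y\in Y(J_k)$, the equality follows from Lemma \ref{lem:loc} (iii).

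The last assertion follows from Proposition \ref{prop:bands} (iii), as $Y(J)$ is closed.
\end{proof}

\section{Supported landing points}\label{sec:thin}

Let $\cA(H)$ be the set of all $t>0$ for which there is a time $y$ such that $f_y(t)>0$, $t$ is a landing point of $f_y$, and $f_y$ is supported at $t$. This section proves that $\cA(H)$ has packing dimension zero.

\begin{proposition}\label{prop:thin}
For every $\kappa>0$, the set $\cA(H)$ is almost surely a countable union of sets of upper box dimension at most $3\kappa$.
\end{proposition}

We first show that only finitely many points of a window satisfy \eqref{eq:support} with a given slope $\rho$ and with $\delta=0$. We then use the independence of the bands to treat small $\delta>0$.

\subsection{A fixed slope}

In the sphere, write $F_w(t)=D(w,\Gamma(t))$. The next lemma is proved in Appendix \ref{app:ties}.

\begin{lemma}\label{lem:ties}
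Fix $\rho\in(-1,1)$. Then, $\N_0$-almost everywhere, for every $i$, the function $t\mapsto F_{q_i}(t)-\rho t$ takes distinct values at its local minimizers in $(0,L)$.
\end{lemma}

Ties do occur for exceptional sources, but they involve only finitely many points.

\begin{lemma}\label{lem:contact}
Fix $\rho\in[-1,1]$. For $w\in\cS$ and a compact interval $I\subset(0,L)$, let $C(w,I)$ be the set of minimizers of $F_w(t)-\rho t$ on $I$ that lie in the closure of the set of landing points of $F_w|_I$. Then, $\N_0$-almost everywhere, all the sets $C(w,I)$ are finite.
\end{lemma}
\begin{proof}
If $|\rho|=1$, the function $F_w(t)-\rho t$ is monotone. Its minimizers form an interval on which $F_w$ has slope $\rho$. The interior of this interval contains no landing point, so $C(w,I)$ has at most two elements.

Suppose now that $|\rho|<1$. If $w=\Gamma(u)$, then $F_w(t)=|t-u|$ and the minimizer is unique. We may thus assume that $R=D(w,\Gamma)>0$.

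The function $\Phi(x)=\min_{t\in I}(F_x(t)-\rho t)$ is $1$-Lipschitz on $\cS$. Call a geodesic from $x$ to $\Gamma(t)$ \emph{optimal} if $t$ attains this minimum. Limits of optimal geodesics are optimal. If $x'$ lies on an optimal geodesic from $x$, the triangle inequality gives
\[\Phi(x)=D(x,x')+\Phi(x').\]
It follows that the part of the geodesic after $x'$ is optimal. It also follows that the part before $x'$, continued by any optimal geodesic from $x'$, is an optimal geodesic from $x$.

Set $U=[R/4,R/2]$. The optimal geodesics from $w$ form a compact set and have length at least $R$. By \eqref{eq:SC}, the restriction to $U$ is a locally constant function on this set. So there are only finitely many such restrictions.

Suppose that there are infinitely many minimizers for $w$. Then there are optimal geodesics $\eta_1$ and $\eta_2$ from $w$ that agree on $U$ and end at $\Gamma(t_1)$ and $\Gamma(t_2)$, where $t_1\ne t_2$ are interior to $I$. Since there are finitely many restrictions, we can choose $u$ in the interior of $U$ such that every optimal geodesic from $w$ that agrees with $\eta_1$ on $[R/4,u]$ agrees with it a little beyond $u$.

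Let $w_k$ be points of the sequence $(q_i)$ that converge to $\eta_1(u)$, and let $\xi_k$ be an optimal geodesic from $w_k$. Along a subsequence, $\xi_k$ converges to an optimal geodesic $\xi$ from $\eta_1(u)$. The concatenation of $\eta_1|_{[0,u]}$ and $\xi$ is optimal, so $\xi$ starts by following $\eta_1$. By \eqref{eq:SC}, some $\xi_k$ contains a point $\eta_1(v)=\eta_2(v)$ with $v\in U$. Both $t_1$ and $t_2$ are minimizers for this point, and hence for $w_k$. This contradicts Lemma \ref{lem:ties}.
\end{proof}

\subsection{A single window}

We return to the forest and fix $\rho\in[-1,1]$. For a window $J$ and $\delta>0$, let $M_\delta(J)$ be the set of all $t\in J$ for which some $f\in\cF(J)$ has $t$ as a landing point and satisfies \eqref{eq:support} for every $t'\in3J$. Cut $J$ into $2^m$ intervals of equal length, and let $\nu_J(m,\delta)$ be the number of those that meet $M_\delta(J)$.

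\begin{lemma}\label{lem:window}
For every $p>0$, there is an integer $N$ such that for every $m\ge1$ we can find $\delta>0$ with
\[\P(\nu_J(m,\delta)>N)\le p\qquad\text{for every window }J.\]
\end{lemma}
\begin{proof}
The variable $\nu_J(m,\delta)$ is nondecreasing in $\delta$. By Proposition \ref{prop:bands} (iii), the law of $\nu_J$ does not depend on $J$. It is therefore enough to prove that $\sup_m\inf_\delta\nu_J(m,\delta)$ is almost surely finite. For the same reason, it is enough to prove that it is finite for $J=J_k$ on the event of Proposition \ref{prop:tosphere}.

On this event, let $t\in M_\delta(J_k)$. The corresponding function $f$ is the restriction to $3J_k$ of some $F_w$, and $F_w(t)\ge1$. By \eqref{eq:finite}, a geodesic from $w$ to $\Gamma(t)$ contains a point $w'\in\cW$. Then $t$ is a landing point of $F_{w'}$, and $F_{w'}$ satisfies \eqref{eq:support} on $3J_k$.

Consequently, if $\delta_n\to0$ and $t_n\in M_{\delta_n}(J_k)$, every accumulation point of $(t_n)$ belongs to
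\[P=\bigcup_{w'\in\cW}C(w',3J_k).\]
This set is finite by Lemma \ref{lem:contact}. A subinterval that meets $M_\delta(J_k)$ for every $\delta$ has a point of $P$ in its closure. Hence $\inf_\delta\nu_{J_k}(m,\delta)\le2\,\#P$ for every $m$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:thin}}

The windows that contain a given point are not independent, so we use the windows that lie next to it. Let $\cD_j$ be the set of half-open dyadic intervals of length $2^{-j}$, and set
\[\Delta_j(x,x')=\big|\lfloor2^jx\rfloor-\lfloor2^jx'\rfloor\big|.\]
We say that $J\in\cD_j$ is a \emph{satellite} of $x$ of generation $j$ if $16\le\Delta_j(x,x')\le31$ for $x'\in J$. Each point has $32$ satellites in each generation. The following deterministic lemma is proved in Appendix \ref{app:count}.

\begin{lemma}\label{lem:count}
Let $A\subset\R$ be bounded, let $N,m,j_0$ be positive integers and let $\kappa>0$. Suppose that some dyadic intervals are declared bad, in such a way that:
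\begin{enumerate}[label=(\alph*)]
\item if $j>j_0$ and $J\in\cD_j$ is not bad, then $A\cap J$ meets at most $N$ intervals of $\cD_{j+m}$;
\item for all large $n$, every $x\in A$ has at most $\kappa n$ bad satellites of generations $j_0<j\le n$.
\end{enumerate}
Then the upper box dimension of $A$ is at most
\[\frac1{\log2}\Big(\kappa+\frac{1+\log(64Nm)}{m}\Big).\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
Choose $p>0$ such that $4(32p)^{\kappa/96}<1$, and fix $\rho\in[-1,1]$. Take $N$ from Lemma \ref{lem:window}, then $m$ such that $1+\log(64Nm)\le\kappa m$, and then $\delta=\delta(\rho)$ from the same lemma. A dyadic window $J$ is declared bad if $\nu_J(m,\delta)>N$.

For $k\ge1$, let $A_{\rho,k}$ be the set of all $t\in[1/k,k]$ for which there is a time $y$ such that $f_y(t)\ge1/k$, $t$ is a landing point of $f_y$, and $f_y$ satisfies \eqref{eq:support} for $|t'-t|\le1/k$. Choose $j_0$ with $2^{j_0}\ge100k$. We check that $A_{\rho,k}$ almost surely satisfies the assumptions of Lemma \ref{lem:count}.

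For (a), let $J$ be a dyadic interval of length $r<2^{-j_0}$, let $t\in A_{\rho,k}\cap J$, and let $y$ be as above. Then $J$ is a window and $\min_{3J}f_y>r$. Take chains from $y$ to $T_t$ whose costs tend to $f_y(t)$ and whose largest step costs tend to $0$. Their first visits to the compact set $Y(J)$ have an accumulation point $w$, which satisfies
\[\min_{3J}f_w=r\qquad\text{and}\qquad f_y(t)=d(y,w)+f_w(t).\]
Thus $f_w-f_y$ is minimal at $t$, and so $t\in M_\delta(J)$. This proves (a).

For (b), fix $x\in[1/k,k]$. For $j>j_0$, let $E_j$ be the event that $x$ has a bad satellite of generation $j$, so that $\P(E_j)\le32p$. By Proposition \ref{prop:bands} (iii), $E_j$ is determined by the two bands indexed by $x\pm2^{-j}[9,38]$. Since $38/8<9$, the events $E_j$ with $j$ in a given class modulo $3$ are independent.

If $x$ has more than $\kappa n$ bad satellites of generations $j_0<j\le n$, then at least $\kappa n/96$ of the events in one class occur. This has probability at most $2^n(32p)^{\kappa n/96}$. These satellites depend only on the interval of $\cD_n$ that contains $x$, and there are at most $k2^n+1$ such intervals. By the choice of $p$, the Borel--Cantelli lemma gives (b).

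Hence $A_{\rho,k}$ has upper box dimension at most $2\kappa/\log2\le3\kappa$. Finally, cover $[-1,1]$ by finitely many open intervals with centers $\rho_i$ and radii $\delta(\rho_i)/2$. If $f_y$ is supported at $t$ with a slope in the $i$-th interval, then it satisfies \eqref{eq:support} near $t$ with the parameters $\rho_i$ and $\delta(\rho_i)$. Therefore $\cA(H)\subset\bigcup_{i,k}A_{\rho_i,k}$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We start with the effect of sliding one profile along another.

\begin{lemma}\label{lem:slide}
Let $f$ and $g$ be $1$-Lipschitz functions on $\R_+$, let $I\subset(0,\infty)$ be a compact interval, and set
\[G(s)=\min_{t\in I}\big(f(t)+g(t+s)\big),\qquad s>0.\]
Suppose that $G$ is differentiable at $s$, and that the minimum is attained at a unique point $t$, interior to $I$. Then $t$ is a landing point of $f$ at which $f$ is supported, and $t+s$ is a landing point of $g$ at which $g$ is supported.
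\end{lemma}
\begin{proof}
If $f(t')=f(t)-|t'-t|$ or $g(t'+s)=g(t+s)-|t'-t|$ for some $t'\in I$, then $t'$ is also a minimizer, so $t'=t$. This gives the two landing properties. For small $h$, use $t+h$ in the definition of $G(s-h)$ and $t$ in the definition of $G(s+h)$. We get
\begin{align*}
f(t+h)-f(t)&\ge G(s-h)-G(s)=-G'(s)h+o(|h|),\\
g(t+s+h)-g(t+s)&\ge G(s+h)-G(s)=G'(s)h+o(|h|).
\end{align*}
Since $G$ is $1$-Lipschitz, $|G'(s)|\le1$.
\end{proof}

Let $H^-$ and $H^+$ be two forests, with profiles $f^-$ and $f^+$. A pair of times $(y,y')$ is \emph{transverse} if there is a compact interval $I\subset(0,\infty)$ with rational endpoints such that:
\begin{itemize}
\item $f^+_{y'}(t)<t$ for every $t\in I$;
\item $f^-_y+f^+_{y'}$ has a unique minimizer on $I$, and it is interior to $I$.
\end{itemize}
Let $\Lambda(H^-,H^+)$ be the Lebesgue measure of the set of transverse pairs.

\begin{proposition}\label{prop:transverse}
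If $H^-$ and $H^+$ are independent copies of $H$, then $\Lambda(H^-,H^+)=0$ almost surely.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:thin} with $\kappa=1/9$ to both forests. A profile vanishes at one point at most. Hence, for every profile, the set of landing points at which it is supported is a countable union of sets of upper box dimension at most $1/3$. If $A$ and $A'$ have upper box dimension at most $1/3$, then $A'-A$ has upper box dimension at most $2/3$, and so it is Lebesgue-null.

Lipschitz functions are differentiable almost everywhere. Lemma \ref{lem:slide} thus shows that almost surely, for all $y$, $y''$ and $I$, the set
\[\big\{s>0:\ t\mapsto f^-_y(t)+f^+_{y''}(t+s)\text{ has a unique minimizer on $I$, interior to $I$}\big\}\]
is Lebesgue-null. By Fubini's theorem, for almost every $s$, the pairs $(y,y'')$ that have this property for some rational interval $I$ form a null set.

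If $(y,y')$ is transverse for $(H^-,\theta_sH^+)$, then $(y,\varphi_s(y'))$ belongs to this null set, by Proposition \ref{prop:bands} (ii). Since $\varphi_s$ preserves Lebesgue measure, we get that almost surely $\Lambda(H^-,\theta_sH^+)=0$ for almost every $s$. By Fubini's theorem again, this holds almost surely for some deterministic $s$. Finally, by independence and Proposition \ref{prop:bands} (i), the pair $(H^-,\theta_sH^+)$ has the same law as $(H^-,H^+)$.
\end{proof}

We say that two arcs \emph{cross} at $z$ if some homeomorphism from a neighborhood of $z$ onto the unit disc sends their parts in this neighborhood to two perpendicular diameters.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: no geodesic crosses $\Gamma$.} By Propositions \ref{prop:coupling} and \ref{prop:transverse}, we may assume that $\Lambda(H^-_{a,\ell},H^+_{a,\ell})=0$ for all rationals $a>0$ and $\ell\in(0,\cZ_a)$. Suppose that a geodesic $\eta$ crosses $\Gamma$ at $z=\Gamma(t)$, where $0<t<L$. Take $a,\ell,\varepsilon,r$ from Proposition \ref{prop:toforest}.

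We may assume that the neighborhood in the definition of crossing is contained in $B(z,r/8)$, and we shorten $\eta$ so that it lies in this neighborhood. By Lemma \ref{lem:loc} (i) and connectedness, one of the two open half-discs cut out by $\Gamma$ is contained in $\Pi(V^-)\setminus\Pi(V^+)$, and the other in $\Pi(V^+)\setminus\Pi(V^-)$. Choose interior points $p^-$ and $p^+$ of $\eta$ in the first and in the second half-disc.

For small $\delta\in(0,r/8)$, the nonempty open sets $O^\pm=\Pi^{-1}(B(p^\pm,\delta))$ are contained in $V^\pm$. By Theorem \ref{thm:MQ} (ii), we can also take $\delta$ so small that every geodesic from $B(p^-,\delta)$ to $B(p^+,\delta)$ contains $z$, and is contained in $\eta$ outside two small balls around $p^\pm$ that avoid $\Gamma$. Every such geodesic meets $\Gamma$ exactly at $z$. Therefore, for $y\in O^-$ and $y'\in O^+$, the function
\[t'\longmapsto D(\Pi(y),\Gamma(t'))+D(\Pi(y'),\Gamma(t'))\]
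has a unique minimizer, namely $t$.

For $|t'-t|\le r/8$, both terms are smaller than $r/2$. By Proposition \ref{prop:toforest}, they are equal to $f^-_y(t'-a)$ and $f^+_{y'}(t'-a)$. Moreover, $t'-a>r/2$ in this range. Hence every pair in $O^-\times O^+$ is transverse for $(H^-_{a,\ell},H^+_{a,\ell})$. This is a contradiction.

\smallskip
\emph{Step 2: no two geodesics cross.} By \ref{S3} and Step 1, for all $i\ne j$, no geodesic crosses the geodesic from $q_i$ to $q_j$. By Theorem \ref{thm:MQ} (ii), every geodesic coincides with one of these near each of its interior points. The claim follows because crossing is a local property.

\smallskip
\emph{Step 3: conclusion.} Suppose that $z$ is interior to two geodesics that have no common segment of positive length containing $z$. By Theorem \ref{thm:MQ} (i), after shortening, they form four arcs issued from $z$ and otherwise disjoint. By the Schoenflies theorem, a homeomorphism from a neighborhood $\mathcal U$ of $z$ onto the unit disc sends these arcs to four perpendicular radii. Call the arcs $\alpha_1,\dots,\alpha_4$, in cyclic order. By Step 2, we may assume that the two geodesics are $\alpha_1\cup\alpha_2$ and $\alpha_3\cup\alpha_4$.

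Take $p\in\alpha_1$ and $q\in\alpha_3$, distinct from $z$ and so close to $z$ that a geodesic from $p$ to $q$ stays in $\mathcal U$. This geodesic meets $\alpha_2\cup\alpha_4$ at some point $x$. If $x\in\alpha_2$, then $D(p,x)=D(p,z)+D(z,x)$. If $x\in\alpha_4$, then $D(x,q)=D(x,z)+D(z,q)$. In both cases,
\[D(p,q)=D(p,x)+D(x,q)\ge D(p,z)+D(z,q).\]
Hence $\alpha_1\cup\alpha_3$ is a geodesic near $z$. The same argument applies to $\alpha_2\cup\alpha_4$. These two geodesics cross at $z$, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:germs}]
Each germ through $z$ consists of two arms issued from $z$. By Theorem \ref{thm:MQ} (i), two such arms either agree near $z$, or meet only at $z$ in some neighborhood of $z$. Consider the graph whose vertices are these arms and whose edges are the germs through $z$. By Theorem \ref{thm:main}, any two edges have a common vertex. Three distinct edges would therefore form a triangle, or all share one vertex. A triangle is a $3$-hub, and there are none by the main theorem of \cite{MouHubs}.

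Suppose then that $\alpha_1\cup\beta$, $\alpha_2\cup\beta$ and $\alpha_3\cup\beta$ are distinct germs through $z$. Take $q_i$ close to an interior point of $\beta$. By Theorem \ref{thm:MQ} (ii), there are three geodesics ending at $q_i$ that have these three germs at $z$. By \ref{S3}, it is enough to exclude this for geodesics ending at $x_*$.

By \ref{S2}, such geodesics are constructed from three times $s_1,s_2,s_3$. By \ref{S1}, for any label $h$ smaller than their initial labels, two of them agree at the label $h$ if and only if their initial times lie in the same component of $\{Z\ge h\}$ on the circle. Let $h$ be the label of $z$. Then $s_1,s_2,s_3$ lie in the same component of $\{Z\ge h\}$, but in three different components of $\{Z>h\}$. So $Z$ has two local minima with value $h$, which contradicts \ref{S1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:discrete}]
By \cite{LG13,Mie}, the spaces $n^{-1/4}Q_n$ converge in distribution, in the Gromov--Hausdorff sense, to a constant multiple of the Brownian sphere of unit volume. In this limit, consider all pairs of geodesics of length $2\varepsilon$ with the same midpoint. Let $c$ be the infimum, over these pairs, of the length of the longest common segment.

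We claim that $c>0$ almost surely. A minimizing sequence of pairs has a convergent subsequence. By Theorem \ref{thm:main}, the limiting pair shares a segment of positive length, which we can take interior to both geodesics. By \eqref{eq:SC}, the pairs of the subsequence eventually share this segment. This proves the claim.

Choose $\delta>0$ such that $\P(c>\delta)>1-\varepsilon$. By the Skorokhod representation theorem, we may assume that the convergence holds almost surely, in the Hausdorff sense inside a common compact space. Suppose that $c>\delta$ and that the conclusion fails for infinitely many $n$. Keep the parts of the two geodesics within distance $\varepsilon n^{1/4}$ of their common vertex. Along a subsequence, they converge to two geodesics of length $2\varepsilon$ with the same midpoint. These share a segment of length larger than $\delta$, so the conclusion holds for large $n$ in the subsequence. This is a contradiction, and Fatou's lemma completes the proof.
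\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:ties}}\label{app:ties}

We use the description of the Brownian sphere by Liouville quantum gravity. There is a $\sigma$-finite measure on distributions $h$ on $\C$, namely the Liouville field of parameter $\sqrt{8/3}$ with marked points $0$, $1$ and $\infty$. There is also a measurable assignment of a geodesic metric $D_h$ on the Riemann sphere, inducing its usual topology. They have the following properties.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} A property that is invariant under multiplication of distances by a constant holds almost everywhere for $(\C\cup\{\infty\},D_h,0,\infty,1)$ if and only if it holds $\N_0$-almost everywhere for $(\cS,D,x_0,x_*,q_1)$.
\item\label{L2} For every smooth function $\phi$ with compact support in $\C\setminus\{0,1\}$, the map $h\mapsto h+\phi$ preserves null sets.
\item\label{L3} For almost every $h$, simultaneously for all such $\phi$, the metric $D_{h+\phi}$ is obtained by multiplying the length element of $D_h$ by $e^{\phi/\sqrt6}$.
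\end{enumerate}
Property \ref{L1} combines \ref{S3} with three identifications: of the Brownian sphere with the quantum sphere \cite{MS}, of its metric with $D_h$ \cite{GM}, and of its field with the Liouville field \cite{AHS}. Property \ref{L2} is the Cameron--Martin theorem, and \ref{L3} is the Weyl scaling property of \cite{GM}. Perturbing the field to break a tie is the method used in \cite{MQ20} to prove the uniqueness of geodesics.

\begin{proof}[Proof of Lemma \ref{lem:ties}]
By \ref{L1}, we can work with $D_h$. Let $\Gamma:[0,L]\to\C\cup\{\infty\}$ be the unique geodesic from $0$ to $\infty$, and set $F(t)=D_h(1,\Gamma(t))$. For a compact interval $I\subset(0,L)$, let $m_I$ be the minimum of $F(t)-\rho t$ on $I$. Let $K_I$ be the union of all the geodesics from $1$ to the points $\Gamma(t)$ at which this minimum is attained. The set $K_I$ is compact.

Fix a countable family of nonnegative functions $\phi$ as in \ref{L2}, such that each point of $\C\setminus\{0,1\}$ has members of the family that are positive at this point and have arbitrarily small support. For $\phi$ in this family and disjoint compact intervals $I,I'$ with rational endpoints, let $E(I,I',\phi)$ be the event that:
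\begin{itemize}
\item $\Gamma$ is unique, $I\cup I'\subset(0,L)$ and $m_I=m_{I'}$;
\item the support of $\phi$ is disjoint from $\Gamma\cup K_I$;
\item $\phi$ is positive at some point of $K_{I'}$.
\end{itemize}

Suppose that $F(t)-\rho t$ takes the same value at two local minimizers $t\ne t'$. Then $1\notin\Gamma$. Choose disjoint rational intervals $I$ and $I'$ around $t$ and $t'$ on which these points are minimizers. Since $|\rho|<1$, the point $t'$ is a landing point of $F$. So a geodesic $\eta$ from $1$ to $\Gamma(t')$ meets $\Gamma$ only at its endpoint.

Moreover, $\Gamma(t')\notin K_I$. Otherwise $F(u)=F(t')+|u-t'|$ for some minimizer $u\in I$, which would give $m_I>m_{I'}$. Hence the points of $\eta$ just before its endpoint are outside $\Gamma\cup K_I$, and $E(I,I',\phi)$ occurs for some $\phi$. It remains to show that each event $E=E(I,I',\phi)$ is null.

Let $h\in E$. By compactness, there is $c>0$ such that every path from $0$ to $\infty$ that meets the support of $\phi$ has length at least $L+c$. We can also require that every path from $1$ to $\Gamma(u)$, with $u\in I$, that meets this support has length at least $m_I+\rho u+c$.

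Now replace $h$ by $h-\lambda\phi$ with $\lambda>0$. By \ref{L3}, paths that avoid the support of $\phi$ keep their length. The length of any other path is multiplied by a factor between $e^{-\lambda\|\phi\|_\infty/\sqrt6}$ and $1$. For small $\lambda$, the geodesic $\Gamma$, its parametrization and $m_I$ are therefore unchanged. On the other hand, $m_{I'}$ decreases strictly, because one of the geodesics in $K_{I'}$ becomes strictly shorter. So $h-\lambda\phi\notin E$ for all small $\lambda>0$.

The same argument applies with $h-\lambda_0\phi$ in place of $h$. Thus, for almost every $h$, each point of $\{\lambda\in\R:h-\lambda\phi\in E\}$ is isolated from the right, and this set is countable. By Fubini's theorem, $\{h:h-\lambda\phi\in E\}$ is null for some $\lambda$. By \ref{L2}, $E$ is null.
\end{proof}

\section{Proof of Lemma \ref{lem:count}}\label{app:count}

We follow the mass of shrinking neighborhoods of a random point, in the spirit of the local entropy averages of \cite{HS}.

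\begin{proof}[Proof of Lemma \ref{lem:count}]
We may assume that $A$ is nonempty. Let $n$ be large and let $a_n$ be the number of intervals of $\cD_n$ that meet $A$. Choose a point of $A$ in each of them. Let $\pi$ be the uniform probability measure on these points, and let $X$ have law $\pi$. Let $J_j$ be the interval of $\cD_j$ that contains $X$, and set
\[u_j=\pi\big(\{x:\Delta_j(X,x)\le15\}\big)\ge\pi(J_j)>0.\]
For $J\in\cD_j$, let $S(J)$ be the union of the satellites of generation $j$ of the points of $J$. Let $S^*(J)$ be the union of the $63$ intervals of $\cD_j$ whose index differs from that of $J$ by at most $31$. Since $2\Delta_{j-1}-1\le\Delta_j\le2\Delta_{j-1}+1$, we have
\begin{equation}\label{eq:masses}
u_j\le u_{j-1}\le u_j+\pi(S(J_j))=\pi(S^*(J_j)).
\end{equation}

We first consider the indices $j$ for which $J_j$ is bad. By \eqref{eq:masses}, $\log(u_{j-1}/u_j)\le\pi(S(J_j))/\pi(J_j)$. Hence
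\[\E\Big[\1_{\{J_j\text{ bad}\}}\log\frac{u_{j-1}}{u_j}\Big]\le\sum_{J\in\cD_j,\ J\text{ bad}}\pi(S(J)).\]
The satellite relation is symmetric, so the right-hand side is the expected number of bad satellites of $X$ of generation $j$. By (b), its sum over $j_0<j\le n$ is at most $\kappa n$.

For the other indices, set $R_j=\1_{\{J_j\text{ not bad}\}}\,u_{j-1}/u_{j+m}$. Using $u_{j+m}\ge\pi(J_{j+m})$, \eqref{eq:masses} and (a), we get
\[\E[R_j]\le N\sum_{J\in\cD_j}\pi(S^*(J))=63N.\]
Let $j_1$ be the first index in $(j_0,n]$ such that $J_{j_1}$ is not bad. Inductively, let $j_{k+1}$ be the first such index larger than $j_k+m$. This produces at most $n/m+1$ indices. For every $j\in(j_0,n]$, either $J_j$ is bad or $j$ belongs to some $[j_k,j_k+m]$. As $(u_j)$ is nonincreasing,
\[\log\frac{u_{j_0}}{u_n}\le\sum_{j_0<j\le n}\1_{\{J_j\text{ bad}\}}\log\frac{u_{j-1}}{u_j}+\sum_k\log R_{j_k}.\]
We apply the inequality $\log R\le\log\lambda+R/\lambda$ with $\lambda=64Nm$, and bound $\sum_kR_{j_k}$ by $\sum_{j_0<j\le n}R_j$. This gives
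\[\E\Big[\log\frac{u_{j_0}}{u_n}\Big]\le\kappa n+\Big(\frac nm+1\Big)\log(64Nm)+\frac nm.\]
Finally, $u_n\le31/a_n$, and Jensen's inequality gives $\E[\log(1/u_{j_0})]\le\log\E[1/\pi(J_{j_0})]\le\log a_{j_0}$. Therefore
\[\limsup_{n\to\infty}\frac{\log a_n}{n}\le\kappa+\frac{1+\log(64Nm)}m,\]
which is the desired bound.
\end{proof}

\end{document}
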